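# Brownian motion conditioned on vanishing iterated integrals: Habermann's conjecture and a local semicircle law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habermann proved that real Brownian motion conditioned on vanishing iterated time integrals up to order $N$ tends to zero, with fluctuations governed by a semicircle law. She conjectured that Brownian motion in $\mathbb R^d$, $d\ge2$, conditioned on a trivial signature of order $N$ also tends to zero. We prove this conjecture with the exact exponential rate: the conditioned path has supremum norm $d^{-N/2+o(N)}$. We also strengthen the semicircle law to a uniform two-point formula, which gives the local scaling limit and the sharp constant for the supremum norm.

## 1. Introduction

### Previous results

The *iterated Kolmogorov loop* $L^N$ is real Brownian motion on $[0,1]$ conditioned so that it and its first $N-1$ iterated time integrals vanish at time 1. Let $C_N$ be its covariance. Habermann [8, Theorems 1.4–1.6] proved that $L^N$ converges weakly to zero and that, pointwise,
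$$NC_N(s,t)\longrightarrow \pi^{-1}\sqrt{t(1-t)}\;\mathbf 1_{s=t}.$$
She also proved decorrelation at distances $N^{-\beta}$ with $\beta<1$. Foster, Lyons and Oberhauser [6] found the underlying polynomial expansion independently. The pointwise law was later extended to trigonometric expansions [5] and to Sturm–Liouville expansions, including Jacobi polynomials [9].

The nonlinear counterpart is Baudoin's *Brownian loop of step $N$* [2, §3.6], which we denote by $\Lambda^N$. It is Brownian motion in $\mathbb R^d$ on $[0,1]$ conditioned so that all its iterated Stratonovich integrals of orders $1,\dots,N$ vanish at time 1. The Gaussian projection formula behind [8] is not available for this conditioning. Habermann conjectured that $\Lambda^N$ converges weakly to zero when $d\ge 2$ ([7, Conjecture 4.1.3], restated after Theorem 1.4 of [8]). I know of no earlier proof.

### New results

**Theorem A.** Let $d\ge2$. For every $p\in(0,\infty)$,
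$$\big(\mathbb E\|\Lambda^N\|_\infty^p\big)^{1/p}=d^{-N/2+o(N)}.$$
Moreover $\mathbb P(\|\Lambda^N\|_\infty\le\frac12d^{-N/2})\le \exp(-d^N)$. In particular, Habermann's conjecture holds.

The subexponential factor is not determined here. For the second result, put $\kappa(u)=\int_1^\infty v^{-2}\cos(uv)\,dv$.

**Theorem B.** Write $2s-1=\cos\theta$ and $2t-1=\cos\varphi$ with $\theta,\varphi\in[0,\pi]$.

1. Uniformly on $[0,1]^2$,
$$NC_N(s,t)=\frac{\sqrt{\sin\theta\sin\varphi}}{2\pi}\,\kappa\big(N(\theta-\varphi)\big)+O(N^{-1/2}).$$
The error is $O(N^{-1})$ uniformly on the diagonal and on compact subsets of $(0,1)^2$.
2. For $t\in(0,1)$, the process $u\mapsto\sqrt N L^N_{t+u\sqrt{t(1-t)}/N}$ converges weakly, for locally uniform convergence, to the centred stationary Gaussian process with covariance $\pi^{-1}\sqrt{t(1-t)}\,\kappa(u-u')$.
3. $\sqrt{\pi N/\log N}\,\|L^N\|_\infty\to1$ in probability.

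Theorem B implies Theorems 1.4–1.6 of [8] and identifies $1/N$ as the exact decorrelation scale. It is proved in Section 8, independently of Theorem A.

### Method for Theorem A

A Fourier transform in the upper half of the signature turns the bridge into a mixture of magnetic Schrödinger operators. The magnetic field has about $d^N$ parameters, while each operator acts in only about $d^{N/2}$ variables. A class of fields has negligible weight if it has many disjoint translates with nearly the same ground state energy. We use this twice: to show that a typical field is nondegenerate, and then to show that it is weak only in a thin slab. Low-energy eigenfunctions concentrate where the field is weak, and this confines the path.

Several classical ideas are used. They are the IMS localisation formula with Lieb's averaging over translates [11], Agmon's weighted estimates [1], lower bounds for polynomial magnetic fields in the spirit of [10], and the doubling mechanism behind Lyons' extension theorem [12]. We need their dependence on $N$, so we prove the required versions.

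## 2. Preliminaries

In Sections 2–7, $d\ge2$ is fixed, $N$ is large, and
$$T=d^N,\qquad n=\lfloor N/2\rfloor .$$
Constants $C$ may change from line to line and never depend on $N$.

### The groups

We use standard facts on free Lie algebras from [13] and on heat kernels from [15].

Work in the tensor algebra on $X_1,\dots,X_d$, truncated at level $N$, with the words orthonormal. Write $g_k$ for the level $k$ part of $g$ and $\langle g,w\rangle$ for the coefficient of a word $w$. Put $x(g)=\langle g,X_1\rangle$.

Let $\mathfrak g=\bigoplus_{k\le N}\mathfrak g_k$ be the free nilpotent Lie algebra and $G=G_N=\exp\mathfrak g$. Haar measure is Euclidean measure on $\mathfrak g$, and $\delta_r$ denotes dilation. By Witt's formula, $\dim\mathfrak g_k\le d^k/k$, and $\dim \mathfrak g_k\ge d^k/(2k)$ for large $k$. Elements of $\mathfrak g$ act as left-invariant vector fields, and $\nabla=(X_1,\dots,X_d)$.

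For $w=i_1\cdots i_k$ put $\operatorname{ad}_w=\operatorname{ad}_{X_{i_1}}\cdots\operatorname{ad}_{X_{i_k}}$ and $[w]=\operatorname{ad}_{i_1\cdots i_{k-1}}X_{i_k}$. Then
$$\operatorname{Ad}_g=\sum_w\langle g,w\rangle\operatorname{ad}_w,\qquad Z=\sum_{|w|\ge1}\frac{\langle Z,w\rangle}{|w|}[w]\quad(Z\in\mathfrak g).\tag{1}$$
The second identity is the Dynkin–Specht–Wever theorem.

The ideal $\mathfrak a=\bigoplus_{k>n}\mathfrak g_k$ is abelian, and $\bar G=G/\exp\mathfrak a=G_n$. Write $\bar g$ for the image of $g$. The homogeneous dimensions of $G$ and $\bar G$ satisfy $Q\le2T$ and $\bar Q\le2\sqrt T$. Let $\sigma:\bar G\to G$ be the section given by taking the logarithm in $\bar G$ and exponentiating in $G$. Each $g\in G$ is uniquely $e^{z(g)}\sigma(\bar g)$ with $z(g)\in\mathfrak a$, and Haar measure is $dz\,d\bar g$.

We use three measures of size. First, $\nu(g)=\max_{k\ge1}|g_k|^{1/k}$ satisfies
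$$\nu(gh)\le2\max(\nu(g),\nu(h)),\quad \nu(g^{-1})=\nu(g),\quad \nu(e^Z)\le2\nu(Z),\quad\nu(\log g)\le2\nu(g).\tag{2}$$

Second, $|h|_{cc}$ is the infimum of $\sum|v_i|$ over factorisations $h=e^{v_1}\cdots e^{v_j}$ with $v_i\in\mathbb R^d$. Integration along the factors gives
$$\|u(\cdot\,h)-u\|_2\le|h|_{cc}\|\nabla u\|_2.\tag{3}$$

Third, on $\bar G$ put $\|g\|=\max_{1\le k\le n}(k!\,|g_k|)^{1/k}$. This is homogeneous, symmetric and subadditive. It satisfies $\nu(g)\le\|g\|\le n\nu(g)$ and $\|g\|\le|g|_{cc}$. Its open balls satisfy
$$\operatorname{vol}B(\rho)=\rho^{\bar Q}\operatorname{vol}B(1)\le(4\rho)^{\bar Q}.$$
Set $\Omega=B(T^3)\subset\bar G$.

### The bridge

Under Wiener measure $\mathbb P_0$, the signature $S_t\in G$ is the diffusion with generator $\frac12\sum X_i^2$. Its density $p_t$ is smooth and positive, and
$$p_t(g)=p_t(g^{-1})\le p_t(e)=t^{-Q/2}p_1(e).$$
Write $\bar p_t$ for the density on $\bar G$.

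Let $\mathbb P$ be the law of the bridge from $e$ to $e$ of **duration $T$**. Up to time $t<T$, its density with respect to $\mathbb P_0$ is $p_{T-t}(S_t)/p_T(e)$. By definition and scaling, $\Lambda^N$ has the law of the first level of $(T^{-1/2}S_{tT})_{t\le1}$. The bridge is invariant under time reversal, and
$$\mathbb P(\mathcal A)\le2^T\,\mathbb P_0(\mathcal A)\quad\text{for events $\mathcal A$ determined by time }T/2.\tag{4}$$

The classical bound $\mathbb P_0(\sup_{t\le\tau}|x(S_t)|\le c)\le\frac4\pi e^{-\pi^2\tau/(8c^2)}$ now gives
$$\mathbb P\Big(\sup_{t\le T}|x(S_t)|\le\tfrac12\Big)\le\tfrac4\pi\,2^Te^{-\pi^2T/4}\le e^{-T}.$$
This proves the lower bounds in Theorem A. By symmetry of the coordinates, it remains to prove
$$\Big(\mathbb E\sup_{t\le T}|x(S_t)|^p\Big)^{1/p}\le T^{o(1)}.\tag{5}$$

Write the iterated integrals in Itô form and apply the Burkholder–Davis–Gundy inequality inductively. For $r\ge2$, the $L^r(\mathbb P_0)$ norm of $\sup_{t\le1}|(S_t)_k|$ is at most $(C\sqrt r)^k$. Markov's inequality and a sum over $k$ give
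$$\mathbb P_0\Big(\sup_{t\le1}\nu(S_t)>C\sqrt r\Big)\le2e^{-r}.\tag{6}$$
Taking $r=2T$ and using scaling, (4) and time reversal, we obtain
$$\mathbb P(\mathcal G^c)\le e^{-T},\qquad\text{where }\mathcal G=\Big\{\sup_{t\le T}\|\bar S_t\|\le T^2\Big\}.\tag{7}$$

### Two estimates on $\bar G$

**Lemma 1.** We have $\bar p_1(e)\le e^{CN\sqrt T}$. There is a set $\mathcal N\subset\Omega$ with $|\mathcal N|\le e^{CN\sqrt T}$ such that each $g\in\Omega$ satisfies $|h^{-1}g|_{cc}\le1$ for some $h\in\mathcal N$.

*Proof.* Choose a basis $Z_i=[w_i]$ of the Lie algebra of $\bar G$. Its Gram determinant is a positive integer. The corresponding iterated group commutators $c_i$ satisfy $|c_i|_{cc}\le4^n$ and $\log c_i=Z_i+{}$higher levels. Consider
$$(t_i)\in[0,1]^{\dim\bar G}\longmapsto\log\prod_i\delta_{t_i^{1/|w_i|}}c_i .$$
Its level $k$ part is $\sum_{|w_i|=k}t_iZ_i$ plus a function of the $t_i$ with $|w_i|<k$. By Fubini's theorem, its image has volume at least 1. Hence the $cc$-ball of radius $r$ has volume
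$$v(r)\ge\big(r/(4^n\bar Q)\big)^{\bar Q}.$$
A maximal 1-separated subset of $\Omega$ therefore serves as $\mathcal N$.

For the kernel bound we use the usual Nash argument. The function $u=\bar p_{1/2}$ has $\|u\|_2^2=\bar p_1(e)$. Differentiating $\|\bar p_t\|_2^2=(2t)^{-\bar Q/2}\bar p_1(e)$ gives $\|\nabla u\|_2^2=\bar Q\|u\|_2^2$. Average (3) over the $cc$-ball of radius $r=(4\bar Q)^{-1/2}$. Since $\|u\|_1=1$, Young's inequality gives $\frac12\|u\|_2\le v(r)^{-1/2}$. ∎

**Lemma 2.** There are $\rho=e^{o(N)}$ with $\rho\ge1$, and a real $\chi\in C_c^\infty(B(\rho))$, such that $\|\chi\|_2=1$ and $\|\nabla\chi\|_2^2\le N^{-4}$.

*Proof.* Fix an integer $j\ge2$ and put $\gamma=\log_2(j+2)/(j+1)$. Started anywhere in the compact set $\{\nu\le1\}\subset G_j$, the diffusion on $G_j$ lies in that set at time 1 with probability at least some $2c>0$. By (6) and the Markov property, there is $K\ge2$, independent of $N$, such that the following event has $\mathbb P_0$-probability at least $c^T$:

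- at each integer time $a\le T$, the projection of $S_a$ to $G_j$ has $\nu\le1$;
- $\nu(S_a^{-1}S_t)\le K$ for all integers $a<T$ and all $t\in[a,a+1]$.

On this event, let $M_k(l)$ be the maximum of $|(S_a^{-1}S_b)_k|$ over integers $0\le a\le b\le T$ with $b-a\le l$. We claim that $M_k(l)\le(Kl^\gamma)^k$ when $l$ is a power of 2. This is clear for $l=1$. It holds for $k\le j$ because then $M_k(l)\le k+1$. For $k>j$, induction gives
$$M_k(2l)\le\sum_{i=0}^kM_i(l)M_{k-i}(l)\le(k+1)(Kl^\gamma)^k\le(K(2l)^\gamma)^k.$$
Thus $\bar S$ stays in $B(R)$ up to time $T$, where $R=4nKT^\gamma$.

Let $\lambda$ be the bottom of the Dirichlet spectrum of $-\frac12\sum X_i^2$ on $B(R)$. Cauchy–Schwarz applied to the killed kernel gives
$$c^T\le(\operatorname{vol}B(R))^{1/2}\,e^{-(T-1/2)\lambda}\,\bar p_1(e)^{1/2}.$$
By Lemma 1, $\lambda\le\log(1/c)+o(1)$. Dilating an approximate minimiser by $CN^2$ gives the required $\chi$, supported in $B(C_jN^3T^\gamma)$. Finally, $\gamma\to0$ as $j\to\infty$. ∎

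## 3. The mixture of magnetic operators

For $\ell\in\mathfrak a^*$, consider smooth functions $U:G\to\mathbb C$ with
$$U(e^zg)=e^{\mathrm i\ell(z)}U(g)\qquad(z\in\mathfrak a).$$
Then $|U|$ and $|\nabla U|$ are functions on $\bar G$, and all $L^2$ norms below are taken over $\bar G$. Inequality (3) remains valid for such $U$ and $h\in G$.

Let $H_\ell$ be the self-adjoint operator obtained by closing the form $\frac12\|\nabla U\|_2^2$ on those $U$ for which $|U|$ has compact support in $\Omega$. Via $\sigma$, it is a Dirichlet magnetic sub-Laplacian on $L^2(\Omega)$. Its vector potential is polynomial and depends linearly on $\ell$. In particular $E(\ell)=\inf\operatorname{spec}H_\ell$ is continuous.

Let $p^\Omega_t$ be the heat kernel on $G$ killed when the projection leaves $\Omega$. The kernel of $e^{-tH_\ell}$ is its partial Fourier transform,
$$K^\ell_t(g,h)=\int_{\mathfrak a}p_t^\Omega\big(\sigma(g),e^z\sigma(h)\big)e^{\mathrm i\ell(z)}\,dz .$$
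Hence $|K_t^\ell(g,h)|\le\bar p_t(g^{-1}h)$. It follows that $H_\ell$ has discrete spectrum and
$$\operatorname{Tr}e^{-H_\ell}=\iint|K^\ell_{1/2}|^2\le\operatorname{vol}(\Omega)\,\bar p_1(e)\le e^{CN\sqrt T}.\tag{8}$$

Let $d\ell$ be the dual Haar measure. For $0<t<T$ and bounded measurable $\Phi$, the Markov property and Plancherel's theorem on $\mathfrak a$ give
$$p_T(e)\int_\Omega\mathbb E\big[\Phi(g,g\bar S_t);\,g\bar S_{[0,T]}\subset\Omega\big]dg
=\int d\ell\iint_{\Omega^2}\Phi(g,h)K_t^\ell(g,h)K^\ell_{T-t}(h,g)\,dg\,dh.\tag{9}$$

Define
$$\mathcal Z=\int\operatorname{Tr}e^{-TH_\ell}\,d\ell,\qquad\mu(d\ell)=\mathcal Z^{-1}\operatorname{Tr}e^{-TH_\ell}\,d\ell .$$
The ball $B(T^3-T^2)$ fills a fraction $(1-1/T)^{\bar Q}\to1$ of $\Omega$. So (7), and (9) with $\Phi=1$, give
$$\tfrac12\operatorname{vol}(\Omega)p_T(e)\le\mathcal Z\le\operatorname{vol}(\Omega)p_T(e).\tag{10}$$
The upper bound holds for every duration. Using it at duration $T/2$, we get
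$$\mathcal Z^{-1}\int\operatorname{Tr}\big(e^{-TH_\ell}\mathbf 1_{H_\ell>4}\big)d\ell\le2e^{-2T}2^{Q/2}\le e^{-T}.\tag{11}$$

A **test of size $D$** is a family $(\xi_i,V_i)_{i\le D}$ in $\mathfrak a^*\times\mathfrak a$ with $\xi_i(V_j)=\delta_{ij}$. It **catches** $\ell$ if

- $E(\ell)\le4$;
- $|\ell(V_i)|<\frac12$ for all $i$;
- $E(\ell+\sum_{i\in I}\xi_i)\le E(\ell)+D/(2T)$ for all $I\subset\{1,\dots,D\}$.

**Lemma 3.** A collection of at most $\exp(T^{2/3})$ tests, each of size at least $T^{3/4}$, catches a set of $\mu$-measure at most $\exp(-T^{2/3})$.

*Proof.* Let $\mathcal S$ be the set caught by one test. Its $2^D$ translates by the sums $\sum_{i\in I}\xi_i$ are disjoint. Therefore
$$\mathcal Z\ge\int e^{-TE(\ell)}d\ell\ge2^De^{-D/2}\int_{\mathcal S}e^{-TE(\ell)}d\ell .$$
On $\mathcal S$, (8) gives $\operatorname{Tr}e^{-TH_\ell}\le e^{CN\sqrt T}e^{-TE(\ell)}$. Hence $\mu(\mathcal S)\le e^{CN\sqrt T-D/6}$. Now sum over the tests. ∎

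Two observations will let us check the energy condition.

Call a smooth $\Psi:G\to\mathbb R$ a **phase with period** $\xi\in\mathfrak a^*$ if $\Psi(e^zg)=\xi(z)+\Psi(g)$ for $z\in\mathfrak a$. Let $U$ be a unit vector in the form domain of $H_\ell$ with $\|\nabla U\|_2^2\le10$. Using $e^{\mathrm i\Psi}U$ as a trial function gives
$$\|U\nabla\Psi\|_2\le1/T\quad\Longrightarrow\quad E(\ell+\xi)\le\tfrac12\|\nabla U\|_2^2+4/T.\tag{12}$$

If $H_\ell U=\lambda U$ and $\phi$ is real and smooth on $\bar G$, pairing the equation with $\phi^2U$ gives the IMS formula
$$\|\nabla(\phi U)\|_2^2=2\lambda\|\phi U\|_2^2+\|U\nabla\phi\|_2^2.\tag{13}$$

## 4. Eigenfunctions concentrate where the field is weak

Since $\mathfrak a$ is abelian, the restriction of $\operatorname{Ad}_g$ to $\mathfrak a$ depends only on $\bar g$. Define the field strength on $\bar G$ by
$$W_\ell(g)=\Big(1+\sum_{n<|w|\le N}\ell(\operatorname{Ad}_g[w])^2\Big)^{1/2}.$$
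From $X_i\,\ell(\operatorname{Ad}_g[w])=\ell(\operatorname{Ad}_g[iw])$ and (1), we have
$$|\nabla W_\ell|\le W_\ell,\qquad|\ell(\operatorname{Ad}_gZ)|\le|Z|\,W_\ell(g)\quad(Z\in\mathfrak a).\tag{14}$$

We use the Remez inequality of Brudnyi and Ganzburg [3]. If $P$ is a real polynomial of degree at most $N$, $K\subset\mathbb R^j$ is a convex body and $F\subset K$ has positive measure, then
$$\sup_K|P|\le(4j\operatorname{vol}K/\operatorname{vol}F)^N\sup_F|P|.\tag{15}$$
We also use the classical fact that, in one variable, the coefficients of $P$ are at most $C^N\sup_{[0,1]}|P|$.

**Lemma 4.** There are $L=e^{o(N)}$ with $L\geq1$, and a random $z\in\mathfrak a$ with $|e^z|_{cc}\le L$, such that
$$\mathbb E|e^{\mathrm i\xi(z)}-1|^2\ge\frac1{2N}$$
for every $\xi\in\mathfrak a^*$ with $\max_{n<|w|\le N}|\xi([w])|\ge(CN)^N$.

*Proof.* Ordinary iterated commutators have exponential length, so we construct shorter loops. We define $c_k(v)\in G$ for $2\le k\le N$ and $v\in([-1,1]^d)^k$.

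Let $c_2(v)$ be the group commutator of $e^{v_1}$ and $e^{v_2}$. For $k\ge3$ put $j=\lfloor(k-1)/2\rfloor$ and $k'=k-j>k/2$. Split $v=(v',v'')$ into $j$ and $k'$ vectors, and let $\gamma(v')=e^{v'_1}\cdots e^{v'_j}$. With $\lambda_a=\cos(\pi a/j)$, set
$$c_k(v)=\prod_{a=0}^{2j-1}\gamma(\lambda_av')\,c_{k'}(v'')^{(-1)^a}\,\gamma(\lambda_av')^{-1}.$$
Then $c_k$ is polynomial in $v$, and $c_k(tv)=\delta_tc_k(v)$. The maximal lengths satisfy $L_k\le k(k\sqrt d+L_{k'})$ with $k'\le k/2+1$. Hence $L_k\le L:=\exp(C\log^2N)$.

Expanding powers of the cosine shows that $\sum_a(-1)^a\lambda_a^r$ equals $0$ for $0\le r<j$ and $4j2^{-j}$ for $r=j$. Suppose inductively that $\log c_{k'}$ has no terms below level $k'$. Modulo levels at least $2k'>k$, we then have
$$\log c_k(v)\equiv\sum_a(-1)^a\operatorname{Ad}_{\gamma(\lambda_av')}\log c_{k'}(v'').$$
So $\log c_k$ has no terms below level $k$, and its level $k$ part is
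$$\zeta_k(v)=4j2^{-j}\sum_{|w|=j}\langle\gamma(v'),w\rangle\operatorname{ad}_w\zeta_{k'}(v'').$$
Expanding $\prod_a(e^{X_{i_a}}-1)$ expresses each word of length $j$ as a signed sum of $2^j$ tensors $\gamma(v')_j$. By induction, each $[w]$ with $|w|=k$ is a linear combination of values of $\zeta_k$ whose coefficients have absolute sum at most $4^k$.

Now suppose $|\xi([w])|\ge(CN)^N$ with $|w|=k>n$. By (15), $|\xi(\zeta_k(v))|\ge(C/(32d))^N$ for at least half of all $v$. For such $v$, this is the absolute value of the coefficient of $t^k$ in the polynomial $P(t)=\xi(\log c_k(tv))$, which has degree at most $N$. If $C$ is large, it follows that $\sup_{[0,1]}|P'|\ge48N\cdot16^N$.

By (15), the set $\{|P'|\le48N\}\cap[0,1]$ has measure at most $1/4$. Its complement consists of at most $3N$ intervals on which $P'$ is monotone. On each of them, integration by parts bounds $|\int e^{\mathrm iP}|$ by $4/(48N)$. Thus $|\int_0^1e^{\mathrm iP}|\le\frac12$, and so $\int_0^1|e^{\mathrm iP}-1|^2\ge1$.

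Take $z=\log c_k(tv)$, with $k\in\{n+1,\dots,N\}$, $v$ and $t\in[0,1]$ chosen uniformly. ∎

**Lemma 5.** There is $M=e^{o(N^2)}$ with $M\ge1$ and the following property. For every $\ell$, every normalised eigenfunction $U$ of $H_\ell$ with eigenvalue at most 4 satisfies
$$\|W_\ell^jU\|_2^2\le2M^{2j}\qquad(1\le j\le N).\tag{16}$$

*Proof.* Put $r=1/(2LN^2)$ and $M=2T(CN/r)^N$. There are at most $2T$ words of length at most $N$. So if $W_\ell(g)>M$, Lemma 4 applies to $\xi=\ell\circ\operatorname{Ad}_g\circ\delta_r$.

Every $U$ in the form domain satisfies $U(ge^z)=e^{\mathrm i\ell(\operatorname{Ad}_gz)}U(g)$. Apply (3) with $h=e^{\delta_rz}$, square, and average over the random $z$. This gives
$$\int_{W_\ell>M}|U|^2\le2Nr^2L^2\|\nabla U\|_2^2\le N^{-3}\|\nabla U\|_2^2 .$$
Now let $U$ be the given eigenfunction and apply this inequality to $W_\ell^jU$. By (13) and (14),
$$\int_{W_\ell>M}W_\ell^{2j}|U|^2\le N^{-3}(8+N^2)\|W_\ell^jU\|_2^2\le\tfrac12\|W_\ell^jU\|_2^2.$$
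This implies (16). ∎

Define the weak-field set
$$\Gamma_\ell=\{g\in\Omega:W_\ell(g)\le TM\}.$$
Taking $j=N$ in (16), the eigenfunctions in Lemma 5 satisfy
$$\int_{\Omega\setminus\Gamma_\ell}|U|^2\le2T^{-2N}.\tag{17}$$
In particular $\Gamma_\ell\neq\emptyset$ when $E(\ell)\le4$. For $g\in\Omega$, the operator $\operatorname{Ad}_{g^{-1}}$ on $\mathfrak a$ has norm at most $e^{CN^2}$. So (14) gives
$$E(\ell)\le4\quad\Longrightarrow\quad|\ell|\le e^{CN^2}.\tag{18}$$

## 5. A typical field is nondegenerate

Fix an integer $q\ge10$. From now on constants may depend on $q$. Put
$$m=\Big\lfloor\frac N{q+3}\Big\rfloor,\qquad s=\Big\lfloor\frac{d^m}{8m}\Big\rfloor,\qquad s'=\Big\lfloor\frac{d^{N-m}}{4N}\Big\rfloor .$$

We first choose iterated brackets of letters $Y_1,\dots,Y_{2s}\in\mathfrak g_m$ and $Z_1,\dots,Z_{s'}\in\mathfrak g_{N-m}$ such that the $[Y_a,Z_b]$ are linearly independent. We use three facts from [13, Chapter 5]:

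- there are $\dim\mathfrak g_k$ Lyndon words of length $k$;
- the standard bracketing of a Lyndon word $u$ is $u$ plus lexicographically larger words;
- Lyndon words $u<v$ satisfy $uv<vu$.

Compare the medians of the Lyndon words of lengths $m$ and $N-m$. We can select at least half of each set so that all selected words of one length precede all selected words of the other. The commutators of their bracketings have distinct smallest words, so they are independent.

Let $\mathsf M(\ell)$ be the $2s\times s'$ matrix with entries $\ell([Y_a,Z_b])$.

**Proposition 6.** There is $\eta=e^{-o(N^2)}$ with $\eta\le1$ and the following property. Outside a set of $\mu$-measure at most $\exp(-T^{2/3})$, if $E(\ell)\le4$ then $\mathsf M(\ell)$ has at least $s$ singular values that are at least $\eta$.

*Proof.* **Linear algebra.** Define $J:\mathbb R^{2s}\otimes\mathbb R^{s'}\to\mathfrak g_N$ by $Jc=\sum c_{ab}[Y_a,Z_b]$. This map is injective and has an integer matrix in the word basis, so the product of its singular values is at least 1. Also $\|J\|\le2^N\sqrt{2ss'}\le T^2$. Hence at most a quarter of its singular values are below $T^{-6}$.

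Put $D=\lceil ss'/2\rceil$, so that $T/N^3\le D\le T$. Let $F\subset\mathbb R^{2s}$ be any subspace of dimension $s$. Counting dimensions, we can choose $c_1,\dots,c_D\in F\otimes\mathbb R^{s'}$ with $|c_i|\le T^6$ such that the $Jc_i$ are orthonormal.

**Phases.** For a unit vector $V\in\mathfrak g_N$, the function $\Psi_V(g)=\langle V,z(g)\rangle$ is a phase, and
$$|\nabla\Psi_V(g)|\le\big(C_1(1+\|\bar g\|)\big)^N\tag{19}$$
for a constant $C_1\ge1$. Indeed, $X_i\Psi_V(g)$ is the linear coefficient of
$$t\longmapsto\big\langle V,\log\big(\sigma(\bar g)\,e^{tX_i}\,\sigma(\bar ge^{tX_i})^{-1}\big)\big\rangle .$$
This is a polynomial of degree at most $N$, and by (2) it is bounded on $[0,1]$ by $(C(1+\|\bar g\|))^N$.

**The tests.** With $\rho$ from Lemma 2, set
$$b=T^{-2}\big(C_1(1+3\rho)\big)^{-N},\qquad\eta=bT^{-8}=e^{-o(N^2)}.$$
For a subspace $F$ and a point $h\in\mathcal N$, let $\xi_i$ be the period of the phase $g\mapsto b\Psi_{Jc_i}(\sigma(h)^{-1}g)$, and let $V_i=Jc_i/b$. Since $\mathfrak g_N$ is central, $\xi_i(V_j)=\delta_{ij}$.

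Let $F$ range over an $e^{-C_2N^2}$-net of the Grassmannian, in the operator norm on the orthogonal projections $P_F$, with $C_2$ large. The number of tests is at most $\exp(CN^2s^2+CN\sqrt T)\le\exp(T^{2/3})$. By Lemma 3, it suffices to show that these tests catch every $\ell$ that has $E(\ell)\le4$ and fewer than $s$ singular values at least $\eta$.

**Catching $\ell$.** By the singular value decomposition and (18), some $F$ in the net has $\|P_F\mathsf M(\ell)\|\le2\eta$. For this $F$,
$$|\ell(V_i)|=|\langle\mathsf M(\ell),c_i\rangle|/b\le2\eta\sqrt s\,T^6/b<\tfrac12 .$$

Let $U$ be a normalised ground state of $H_\ell$, and put $\chi_k(g)=\chi(k^{-1}g)$ for $k\in\bar G$. Then
$$\int\|\chi_kU\|_2^2\,dk=1,\qquad\int\|U\nabla\chi_k\|_2^2\,dk\le N^{-4}.$$
By (13), there is $k$ such that $U'=\chi_kU/\|\chi_kU\|_2$ satisfies $\frac12\|\nabla U'\|_2^2\le E(\ell)+N^{-4}$.

Choose $h\in\mathcal N$ with $\|h^{-1}g\|\le3\rho$ on the support of $U'$. By (19), the sum of any subset of the $D$ phases has gradient at most $1/T$ there. So (12) gives
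$$E\Big(\ell+\sum_{i\in I}\xi_i\Big)\le E(\ell)+N^{-4}+\frac4T\le E(\ell)+\frac D{2T}.$$
The test indexed by $(F,h)$ therefore catches $\ell$. ∎

## 6. A typical field is weak only in a thin slab

Put $\varepsilon=T^{2/(q+3)}$.

**Proposition 7.** Outside a set of $\mu$-measure at most $2\exp(-T^{2/3})$, if $E(\ell)\le4$ then there is $x_0\in[-2T^3,2T^3]$ such that
$$|x(g)-x_0|\le2\varepsilon^3\qquad\text{for all }g\in\Gamma_\ell .$$

*Proof.* **Step 1: polynomials controlled by the field.** Suppose $E(\ell)\le4$ and $\ell$ satisfies the conclusion of Proposition 6. The singular value decomposition gives $Y'_a\in\mathfrak g_m$ and $Z'_a\in\mathfrak g_{N-m}$, for $a\le s$, with
$$\ell([Y'_a,Z'_b])=\delta_{ab},\qquad|Y'_a|\le T^2,\qquad|Z'_a|\le T^2/\eta .$$
Put $f_a(g)=\ell(\operatorname{Ad}_gZ_a')$. By (1) and (18), $f_a$ is a linear combination of the coordinates $\langle g,w\rangle$ with $|w|\le m$, and its coefficients are at most $e^{CN^2}$. Moreover $Y'_af_b=\delta_{ab}$, and $|f_a|\le T^2\eta^{-1}W_\ell$ by (14).

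Call any tuple $(Y'_a,f_a)_{a\le s}$ a *frame* if $Y'_a\in\mathfrak g_m$, $|Y'_a|\le T^2$, each $f_a$ is such a linear combination with this coefficient bound, and $Y'_af_b=\delta_{ab}$.

Partition the coefficient space of $(f_a)$ into cubes of side $e^{-C_3N^2}$. Take $C_3$ so large that corresponding functions from the same cube differ by at most 1 on $\Omega$. Select one frame for each cube that contains one. This gives a list of at most $\exp(CN^2d^{2m})$ frames, independent of $\ell$. For each $\ell$ as above, some listed frame satisfies
$$|f_a|\le T^3\eta^{-1}W_\ell\quad\text{on }\Omega,\qquad a\le s.\tag{20}$$

**Step 2: the tests.** Redefine
$$b=T^{-3}(2\varepsilon)^{-2m}(T^3M/\eta)^{-q}=\varepsilon^{-2m}e^{-o(N^2)}.$$
Fix a listed frame, an integer $x_0$ with $|x_0|\le2T^3$, and a point $h\in\mathcal N$ with $|x(h)-x_0|\ge\varepsilon^3$. For each subset $I=\{a_1<\dots<a_q\}$ of $\{1,\dots,s\}$, put
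$$\beta_I=b\,(x-x_0)^{2m}\prod_{a\in I}f_a,\qquad R_I=\operatorname{ad}_{Y'_{a_1}}\cdots\operatorname{ad}_{Y'_{a_q}}\operatorname{ad}_{X_1}^mX_2 .$$
The level of $R_I$ is $(q+1)m+1\in(n,N]$, so $R_I\in\mathfrak a$. Also $|R_I|\le e^{CN}$.

The function $\beta_I$ factors through $G_m$. By the shuffle identity, it can be written on $G$ as $\sum_w\alpha_w\langle g,w\rangle$ with $|w|\le(q+2)m\le N-1$. Append the letter 2 to each word and put $\Psi_I(g)=\sum_w\alpha_w\langle g,w2\rangle$. Then
$$X_2\Psi_I=\beta_I,\qquad X_i\Psi_I=0\quad(i\ne2).$$
For $z\in\mathfrak a$, the function $\Psi_I(e^zg)-\Psi_I(g)$ has zero gradient, so it is constant in $g$. The constant is additive and continuous in $z$. Thus $\Psi_I$ is a phase. Its period $\xi_I$ satisfies
$$\xi_I(\operatorname{Ad}_gR)=(R\Psi_I)(g)\qquad(R\in\mathfrak a).$$

We now compute $R_J\Psi_I$. Since $X_1\Psi_I=0$,
$$(\operatorname{ad}_{X_1}^mX_2)\Psi_I=X_1^m\beta_I .$$
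For any $Y\in\mathfrak g$, the function $Y\Psi_I$ factors through $G_m$, because every $X_i\Psi_I$ does. It is therefore annihilated by every $R$ of level greater than $m$. For such $R$ we get $[Y,R]\Psi_I=YR\Psi_I$. Iterating gives
$$R_J\Psi_I=\Big(\prod_{a\in J}Y'_a\Big)X_1^m\beta_I .$$
On $G_m$ the fields $Y'_a$ are central, annihilate $x$, and satisfy $Y'_af_b=\delta_{ab}$. Consequently
$$\xi_I(\operatorname{Ad}_hR_J)=\delta_{IJ}\,\Delta,\qquad\Delta=b\,\frac{(2m)!}{m!}\,(x(h)-x_0)^m .$$

So the $\xi_I$ and $V_I=\operatorname{Ad}_hR_I/\Delta$ form a test. Its size is
$$D=\binom sq=T^{q/(q+3)+o(1)}\in[T^{3/4},T].$$
There are at most $\exp(CN^2d^{2m}+CN\sqrt T)\le\exp(T^{2/3})$ such tests, so Lemma 3 applies.

**Step 3: catching $\ell$.** Let $\ell$ be as in Step 1, with a listed frame satisfying (20). Let $U$ be a normalised ground state. Choose a real smooth $\theta$ supported in $[-\varepsilon,\varepsilon]$, with $\int\theta^2=1$ and $\int(\theta')^2\le C\varepsilon^{-2}$. Put $\theta_c(g)=\theta(x(g)-c)$. Then $\int_{\mathbb R}\|\theta_cU\|_2^2\,dc=1$, and by (16),
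$$\int_{\mathbb R}\Big(\|U\nabla\theta_c\|_2^2+\varepsilon^{-2}M^{-2q}\|W_\ell^q\theta_cU\|_2^2\Big)dc\le C\varepsilon^{-2}.$$
By (13), there is $c$ such that $U'=\theta_cU/\|\theta_cU\|_2$ satisfies
$$\tfrac12\|\nabla U'\|_2^2\le E(\ell)+C\varepsilon^{-2},\qquad\|W_\ell^qU'\|_2\le CM^q .$$
Let $x_0$ be an integer nearest to $c$. Then $|x_0|\le2T^3$, and $|x-x_0|\le2\varepsilon$ on the support of $U'$.

Suppose some $g\in\Gamma_\ell$ has $|x(g)-x_0|>2\varepsilon^3$. Choose $h\in\mathcal N$ within $cc$-distance 1 of $g$. Then $|x(h)-x_0|\ge\varepsilon^3$, and $W_\ell(h)\le3TM$ by (14). We show that the corresponding test catches $\ell$.

First, $\varepsilon^m\ge e^{c_qN^2}$ for some $c_q>0$. Hence
$$|\ell(V_I)|\le\frac{3TM\,e^{CN}}{b\,\varepsilon^{3m}}=\varepsilon^{-m}e^{o(N^2)}<\tfrac12 .$$

Second, (20) and the choice of $b$ give
$$\|U'\nabla\Psi_I\|_2=\|\beta_IU'\|_2\le CT^{-3}.$$
So (12) applies to the sum of any subset of the $D$ phases. Adding the corresponding periods to $\ell$ raises $E$ by at most $C\varepsilon^{-2}+4/T$. This is less than $D/(2T)$, because $\varepsilon^{-2}=T^{-4/(q+3)}$ and $D/T=T^{-3/(q+3)+o(1)}$.

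Thus $\ell$ is caught. Lemma 3 and Proposition 6 complete the proof. ∎

## 7. Proof of Theorem A

Fix an integer $r\ge1$ and a time $t\in(0,T)$. Call $\ell$ *good* if $E(\ell)\le4$ and $\ell$ lies outside the exceptional set of Proposition 7. For good $\ell$ put $y=(x-x_0)/\varepsilon^3$. For all other $\ell$ put $y=x/\varepsilon^3$. In both cases $|y|\le3T^3$ on $\Omega$.

Apply (9) with
$$\Phi(g,h)=\varepsilon^{-6r}(x(g)-x(h))^{2r}=(y(g)-y(h))^{2r}.$$
This function does not depend on $x_0$, so no measurable selection of $x_0$ is needed.

For bounded self-adjoint operators $A$ and $B$,
$$\big|\operatorname{Tr}(Ae^{-tH_\ell}Be^{-(T-t)H_\ell})\big|\le\tfrac12\operatorname{Tr}\big((A^2+B^2)e^{-TH_\ell}\big).$$
To see this, expand in an eigenbasis and use
$$|A_{ij}B_{ji}|\le\tfrac12(|A_{ij}|^2+|B_{ij}|^2),\qquad e^{-t\lambda_j-(T-t)\lambda_i}\le\tfrac tTe^{-T\lambda_j}+\big(1-\tfrac tT\big)e^{-T\lambda_i}.$$
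Expanding $\Phi$ binomially, the double integral in (9) is therefore at most
$$4^r\operatorname{Tr}\big((1+y^{4r})e^{-TH_\ell}\big)$$
in modulus.

Evaluate this trace in an eigenbasis. If $\ell$ is good and $U$ has eigenvalue at most 4, then Proposition 7 and (17) give
$$\int y^{4r}|U|^2\le2^{4r}+2(3T^3)^{4r}T^{-2N}\le C_r.$$
By (11) and Proposition 7, all remaining terms have total weight at most $3\exp(-T^{2/3})\mathcal Z$ after integration over $\ell$. For these we use $|y|\le3T^3$. Hence the right side of (9) is at most $C_r\mathcal Z$.

On the left side of (9), restrict to $g\in B(T^3-T^2)$ and to the event $\mathcal G$. By (10),
$$\mathbb E\big[x(S_t)^{2r};\mathcal G\big]\le C_r\,\varepsilon^{6r},\qquad\text{uniformly in }t\in[0,T].\tag{21}$$

Divide $[0,T]$ into $2T^3$ equal intervals. Let $\mathcal G'$ be the event that $x(S_\cdot)$ oscillates by at most 1 on each of them, and put $x^*=\sup_{t\le T}|x(S_t)|$. By (4), time reversal and the reflection principle,
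$$\mathbb P((\mathcal G')^c)\le8T^3\,2^Te^{-T^2/4}\le e^{-T},\qquad\mathbb P(x^*>u)\le8\cdot2^Te^{-u^2/T}.$$
The second bound gives $\mathbb E(x^*)^{4r}\le C_rT^{4r}$. By Cauchy–Schwarz and (7), the complement of $\mathcal G\cap\mathcal G'$ contributes $o(1)$ to $\mathbb E(x^*)^{2r}$.

Summing (21) over the grid now gives $\mathbb E(x^*)^{2r}\le C_rT^3\varepsilon^{6r}$. So for $p\le2r$ and large $N$,
$$\big(\mathbb E(x^*)^p\big)^{1/p}\le C\,T^{\frac3{2r}+\frac6{q+3}}.$$
Since $r$ and $q$ can be arbitrarily large, (5) follows. This proves Theorem A. ∎

## 8. Proof of Theorem B

In this section $n$ is a summation index and $P_n$ is the Legendre polynomial. Put $I_n(y)=\int_{-1}^yP_n$. By the Legendre expansion in [8],
$$C_N(s,t)=\frac14\sum_{n\ge N}(2n+1)I_n(\cos\theta)I_n(\cos\varphi).\tag{22}$$

**Part 1.** Legendre's equation gives $I_n(\cos\theta)=-\sin^2\theta\,P^{(1,1)}_{n-1}(\cos\theta)/(2n)$. The uniform form of Darboux's formula [4], given in [14, Theorem 8.21.13], then reads
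$$I_n(\cos\theta)=-\sqrt{\frac{2\sin\theta}{\pi n^3}}\Big(\cos\big((n+\tfrac12)\theta-\tfrac{3\pi}4\big)+O(e_n(\theta))\Big),\qquad e_n(\theta)=\min\Big(1,\frac1{n\sin\theta}\Big),$$
for $1/n\le\theta\le\pi-1/n$. The same estimate holds for the remaining $\theta$, because $|P^{(1,1)}_{n-1}|\le n$ on $[-1,1]$.

Put $a=\sqrt{\sin\theta\sin\varphi}$. Substitution in (22) gives
$$NC_N(s,t)=\frac{aN}{2\pi}\sum_{n\ge N}\frac{\cos((n+\frac12)(\theta-\varphi))-\sin((n+\frac12)(\theta+\varphi))}{n^2}+O\big(ae_N(\theta)+ae_N(\varphi)\big).$$
By Abel summation and $\sin\frac{\theta+\varphi}2\ge a$, the sine terms contribute $O(1/N)$.

For the cosine terms, let $|h|\le\pi$ and integrate over unit intervals:
$$\kappa(Nh)=N\int_N^\infty\frac{\cos(vh)}{v^2}\,dv=\frac{\sin(h/2)}{h/2}\,N\sum_{n\ge N}\frac{\cos((n+\frac12)h)}{n^2}+O(1/N).$$
Integration by parts gives $|\kappa(u)|\le2/|u|$, and $(h/2)/\sin(h/2)=1+O(h^2)$. Hence
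$$N\sum_{n\ge N}n^{-2}\cos\big((n+\tfrac12)h\big)=\kappa(Nh)+O(1/N).$$

The total error is therefore $O(N^{-1}+ae_N(\theta)+ae_N(\varphi))$. Since $\sqrt{\sin\theta}\,e_N(\theta)\le N^{-1/2}$ and $\sin\theta\,e_N(\theta)\le N^{-1}$, all the stated bounds follow.

**Part 2.** Since $|dt/d\varphi|=\sqrt{t(1-t)}$, Part 1 gives convergence of the covariances. Gaussian conditioning reduces variances, so
$$\mathbb E(L^N_s-L^N_t)^2\le|s-t|.\tag{23}$$
The rescaled processes are Gaussian, so Kolmogorov's criterion gives tightness.

**Part 3.** Fix a small $\gamma>0$. By Part 1, $\operatorname{Var}(\sqrt NL^N_t)\le\frac1{2\pi}+O(1/N)$ for all $t$. Take a grid of $\lceil N^{1+\gamma}\rceil$ equally spaced points. By a union bound, the maximum of $\sqrt N|L^N|$ on this grid is at most $(1+\gamma)\sqrt{(\log N)/\pi}$ with probability tending to 1.

Choose $\alpha<\frac12$ with $\alpha(1+\gamma)>\frac12$. By (23), the $\alpha$-Hölder seminorms of the $L^N$ are tight. So the oscillation of $\sqrt NL^N$ between grid points tends to zero in probability. This proves the upper bound.

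For the lower bound, take the points $\frac12+jN^{\gamma-1}$ with $1\le j\le N^{1-2\gamma}$. By Part 1, the values of $\sqrt NL^N$ at these points have variances tending uniformly to $\frac1{2\pi}$ and pairwise correlations tending uniformly to zero. Compare them with an equicorrelated Gaussian family by Slepian's inequality. With probability tending to 1, their maximum is at least $(1-\gamma)\sqrt{(1-2\gamma)(\log N)/\pi}$. Letting $\gamma\to0$ completes the proof. ∎

## References

1. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.
2. F. Baudoin, *An Introduction to the Geometry of Stochastic Flows*, Imperial College Press, 2004. See also *Stochastic differential equations driven by loops*, arXiv:1402.5118.
3. Yu. Brudnyi and M. Ganzburg, On an extremal problem for polynomials in $n$ variables, *Math. USSR Izv.* 7 (1973).
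4. G. Darboux, Mémoire sur l'approximation des fonctions de très-grands nombres, et sur une classe étendue de développements en série, *J. Math. Pures Appl.* (3) 4 (1878).
5. J. Foster and K. Habermann, Brownian bridge expansions for Lévy area approximations and particular values of the Riemann zeta function, arXiv:2102.10095.
6. J. Foster, T. Lyons and H. Oberhauser, An optimal polynomial approximation of Brownian motion, arXiv:1904.06998.
7. K. Habermann, *Geometry of sub-Riemannian diffusion processes*, PhD thesis, University of Cambridge, 2017.
8. K. Habermann, A semicircle law and decorrelation phenomena for iterated Kolmogorov loops, arXiv:1904.11484.
9. K. Habermann, Asymptotic error in the eigenfunction expansion for the Green's function of a Sturm–Liouville problem, arXiv:2109.10887.
10. B. Helffer and J. Nourrigat, *Hypoellipticité maximale pour des opérateurs polynômes de champs de vecteurs*, Birkhäuser, 1985.
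11. E. H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, *Invent. Math.* 74 (1983).
12. T. Lyons, Differential equations driven by rough signals, *Rev. Mat. Iberoamericana* 14 (1998).
13. C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
14. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
15. N. Varopoulos, L. Saloff-Coste and T. Coulhon, *Analysis and Geometry on Groups*, Cambridge University Press, 1992.
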